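\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\hh}{{\mathbb H}}
\newcommand{\dd}{{\mathbb D}}
\newcommand{\db}{\bar\partial}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\slnorm}[1]{\|#1\|_{\rm sl}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title[Bounded extension from curves]{Bounded extension from curves \\ in the complex 2-disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the bounded extension problem for curves in the 2-disc that continue analytically to a larger 2-disc. A function on such a curve has a bounded holomorphic extension iff its Pick problems on the horizontal and vertical discs have uniformly bounded solutions. For algebraic curves the loss in norm depends only on the degree. We read off from the Puiseux series whether every bounded function extends, and show that the analogous principle fails in dimension 4.
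\end{abstract}

\maketitle

This note describes the bounded holomorphic functions on the 2-disc $\dd^2$ modulo a function $g$ that is holomorphic on a larger 2-disc.

If $g$ has no zeros in $\dd^2$, one asks which quotients $f/g$ are bounded. For $f$ holomorphic on a larger 2-disc, this was settled by Bickel, Knese, Pascoe and Sola \cite{bkps} and Koll\'ar \cite{kol}, in terms of the Puiseux factors of $g$. If $g$ vanishes along a curve $V\subset\dd^2$, an older question arises. Which functions on $V$ are restrictions of bounded holomorphic functions on $\dd^2$, and when do all bounded functions on $V$ arise this way? Theorems~\ref{trace.thm} and~\ref{crit.thm} answer both parts.

The question goes back to \cite{rud, ale}, and it has been known since then that bounded functions need not have bounded extensions. Extension theorems, also for larger polydiscs, were proved under separation, transversality or general position assumptions at the boundary \cite{ale, sto, hp, aac, dey}, and for distinguished varieties that are smooth along the torus \cite{kne}. The closest work that allows arbitrary singularities is by Alexandre and Mazzilli \cite{almaz}, for strictly convex domains. They also test a function on analytic discs, using divided differences, and obtain extensions in BMO. We know of no earlier necessary and sufficient condition for bounded extension from all the curves treated here. Extension with the same norm is a much more rigid property; see \cite{am, km}.

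\begin{defn}\label{slice.defn}
A {\it slice} is a disc $\{a\}\times\dd$ or $\dd\times\{a\}$, where $a\in\dd$.

Let $X$ be a reduced analytic curve in a neighborhood of $\bar\dd^2$, set $V:=X\cap\dd^2$, and let $f$ be holomorphic on $V$. A slice $L\not\subset V$ meets $V$ in finitely many points $p_i$; let $t_i\in\dd$ be their coordinates on $L$. Let $\slnorm{f}\in[0,\infty]$ be the infimum of those $B\geq 0$ for which the matrices
$$
\Bigl(\frac{B^2-f(p_i)\overline{f(p_j)}}{1-t_i\bar t_j}\Bigr)_{i,j}
$$
are positive semidefinite for every such $L$. By Pick's theorem, the condition for $L$ says that the values $f(p_i)$ are taken by a holomorphic function on $L$ that is bounded by $B$.
\end{defn}

\begin{thm}\label{trace.thm}
A holomorphic function $f$ on $V$ extends to a bounded holomorphic function on $\dd^2$ iff $\slnorm{f}<\infty$. There is then an extension $E$, depending linearly on $f$, such that
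$$
\slnorm{f}\leq \sup_{\dd^2}|E|\leq C\cdot\slnorm{f}.
$$
The constant $C$ depends only on $X$. If $X$ is algebraic, it depends only on the degree of $X$.
\end{thm}

For instance, let $T=(T_1,T_2)$ be commuting contractions with spectra in $\dd$ that satisfy the equation of $X$. By And\^o's inequality, $\|f(T)\|\leq C\slnorm{f}$. For the annuli $z_1z_2=r$ we have $\slnorm{f}=\sup_V|f|$, and we recover the bound independent of $r$ proved in \cite{bbc}, without its explicit constant.

To decide whether every bounded function extends, we use local coordinates as in \cite{bkps, kol}.

\begin{defn}\label{common.defn}
Let $p\in X$ be a point with $|p_1|=|p_2|=1$. M\"obius transformations of the two variables give coordinates $(x,y)$ in which $p$ is the origin and $\dd^2$ is the product $\hh^2$ of upper half planes. We write $\hh^2_{\rm loc}$ for the part of $\hh^2$ in a small neighborhood of the origin. Up to a unit and a possible factor $x$, the equation of $X$ is
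$$
\textstyle\prod_i\bigl(y-\phi_i(x)\bigr),
$$
where the $\phi_i$ are distinct Puiseux series. A branch of $\log x$ turns them into holomorphic functions of small $x\in\hh$. For $i\neq j$, the {\it common part} $\psi_{ij}$ is the sum of those terms of $\phi_i$ whose order is less than the order of $\phi_i-\phi_j$.
\end{defn}

\begin{thm}\label{crit.thm}
Let $\rho$ denote the pseudohyperbolic distance on a slice. The following are equivalent.
\begin{enumerate}
\item Every bounded holomorphic function on $V$ has a bounded holomorphic extension to $\dd^2$.
\item There are $c>0$ and a compact $Z\subset\dd^2$ such that $\rho(p,p')\geq c$ whenever $p\neq p'$ are points of $V\setminus Z$ on a common slice $L\not\subset V$.
\item The following hold at every $p\in X\cap\partial\dd^2$, and also after interchanging the two variables.
\begin{enumerate}
\item If $|p_1|=1>|p_2|$, then $X$ has at most one branch at $p$ other than the line $z_1=p_1$, and this branch is smooth and transversal to the line.
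\item If $|p_1|=|p_2|=1$, then none of the $y-\psi_{ij}(x)$ has a zero in $\hh^2_{\rm loc}$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{exmp}
Condition (\ref{crit.thm}.3) can fail at only finitely many points. At smooth points and ordinary multiple points on the torus every $\psi_{ij}$ is $0$, so it holds there. For tangent branches the answer varies. Of the germs
$$
(y-x)(y-x-x^2),\quad (y+x-ix^2)(y+x-2ix^2),\quad (y+x-ix^2)(y+x-ix^2-x^3),
$$
only the second satisfies it, although all six branches meet $\hh^2_{\rm loc}$.
\end{exmp}

The same method treats division by two functions. For $g_2=0$ the next result concerns the boundedness of $f/g_1$.

\begin{thm}\label{div.thm}
Let $g_1,g_2$ be holomorphic near $\bar\dd^2$, not both zero, and let $f$ be holomorphic on $\dd^2$. Assume that the equation
$$
g_1u_1+g_2u_2=f
$$
has a holomorphic solution with $|u_i|\leq 1$ on every slice. Then it has a holomorphic solution with $|u_i|\leq C$ on $\dd^2$. The constant depends only on $g_1,g_2$, and only on their degrees if they are polynomials.
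\end{thm}

All three theorems follow from the next one, which also covers nonreduced curves.

\begin{thm}\label{main.thm}
Let $g=(g_1,\dots,g_m)\not\equiv0$ be holomorphic near $\bar\dd^2$, and let $F:\dd^2\to\cc^m$ be holomorphic. Assume that on all but finitely many slices $L$ there is a holomorphic function $h_L$ with $|F-h_Lg|\leq1$. Then there is a holomorphic function $h$ on $\dd^2$ such that
$$
|F-hg|\leq C.
$$
The map $F-hg$ depends linearly on the class of $F$ modulo $g$. The constant depends only on $g$, and only on $m$ and $\deg g$ if the $g_i$ are polynomials.
\end{thm}

We first find a smooth $h$ and then correct it by solving a $\db$-equation. This scheme is classical. The weighted Cauchy kernels are of the type used in \cite{ba}, and the idea of damping a kernel by a holomorphic factor comes from \cite{jon}.

In general such kernels lose a logarithm in the supremum norm. Two things prevent the loss here. First, the $\db$-data are small in any direction in which $g$ is nearly constant at the hyperbolic scale. Second, the remaining divergence in the mixed term is caused by finitely many branch points and poles of the zero curves, and a polynomial without zeros in $\dd$ removes it. Theorem~\ref{4d.thm} shows that no such argument is possible in dimension 4.

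\begin{say}[Weierstrass data]\label{w.say}
Let $g$ be as in Theorem~\ref{main.thm}. We write $a\lesssim b$ if $a\leq Cb$, where $C$ has the dependence stated there, and $a\approx b$ if $a\lesssim b\lesssim a$. The numbers $\epsilon$ and $n$ below have the same dependence. $D(a,r)$ denotes the open disc with center $a$ and radius $r$.

Let $\Lambda$ be the set of linear forms $a\mapsto\sum_i s^ia_i$ on $\cc^m$, for $s=1,\dots,2m-1$. Any $m$ of them form a basis. Hence
$$
\mbox{for every $a\in\cc^m$, at least $m$ forms $\lambda\in\Lambda$ satisfy $|\lambda a|\gtrsim|a|$.}
\eqno{(\ref{w.say}.1)}
$$

\medskip
{\it Claim \ref{w.say}.2.} There are $0<\epsilon\leq1/10$, an integer $n$ and a nonempty set $A\subset\cc$ of at most $n$ points, with the following property. Set $U:=\{|w|\leq1+\epsilon\}$. Let $G=\lambda g\not\equiv 0$ with $\lambda\in\Lambda$, let $(t,w)$ be the two coordinates in either order, and let $|a|\leq1$. Then
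$$
G=\kappa\cdot P\qtq{on} D(a,2\epsilon)\times U,
$$
where $|\kappa|\approx1$ and $P$ is a polynomial in $w$ of degree $\leq n$, with coefficients holomorphic in $t$. Its leading coefficient $\ell(t)$ is a polynomial of degree $\leq n$ whose zeros lie in $A$. Over any disc in $D(a,2\epsilon)\setminus A$, the roots of $P$ are holomorphic functions $\phi_i(t)$. Each of them is either constant or takes no value more than $n$ times.
\medskip

Proof. If $g$ is a polynomial, take $\epsilon=1/10$ and $P=G$. Put into $A$ the zeros of $\ell$ and of the discriminant of the square-free part of $P$, for every $G$ and both orders of the variables.

In general, for $|a_0|\leq1$ write $G=(t-a_0)^kG_1$ with $G_1(a_0,\cdot)\not\equiv0$. Choose a circle of radius $>1$ on which $G_1(a_0,\cdot)$ has no zeros, and apply Weierstrass preparation to $G_1$ inside this circle. We get $G=\kappa P$ with $\ell=(t-a_0)^k$, over a disc centered at $a_0$. Shrink the disc so that the discriminant of the square-free part of $P$ vanishes at most at $a_0$. Finitely many such discs cover $\bar\dd$. Put their centers into $A$ and take $\epsilon$ small.

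In both cases distinct roots do not meet outside $A$. So a nonconstant root never takes a value $b$ for which $G(\cdot,b)\equiv0$. For the other values $b$, the number of zeros of $G(\cdot,b)$ is bounded, either by the degree or by Rouch\'e's theorem and compactness. \qed

\medskip
For $z\in\dd^2$ and $r=(r_1,r_2)$ with $0\leq r_j\leq 16$, set
$$
M(z;r):=\sup\{|g(u)|: u\in U^2,\ |u_j-z_j|\leq r_j\}.
$$
For a polynomial in one variable of degree $\leq n$, Jensen's formula gives
$$
\sup_{w\in U,\ |w-b|\leq s}\ \textstyle\prod_i|w-a_i|\approx\prod_i\bigl(s+|b-a_i|\bigr)\qtq{for} b\in\dd,\ 0\leq s\leq16.
\eqno{(\ref{w.say}.3)}
$$
Applying this to each $\lambda g$, one variable at a time, we obtain
$$
M(z;r')\lesssim (r_1'/r_1)^n(r_2'/r_2)^n\,M(z;r)\qtq{for} 0<r_j\leq r_j'\leq16.
\eqno{(\ref{w.say}.4)}
$$

We also need a Harnack inequality. Let $\phi$ be holomorphic and without zeros on $D(a,R)$, and assume that it is constant or takes no value more than $n$ times. Then
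$$
|\phi(t)|\approx|\phi(a)|\qtq{for}|t-a|\leq R/2.
\eqno{(\ref{w.say}.5)}
$$
Indeed, if $\phi$ is not constant, then $(\phi/\phi(a))^{1/(n+1)}$ omits $0$ and one of the $(n+1)$st roots of unity. So Schottky's theorem applies to it and to its reciprocal.
\end{say}

The key estimate is a sum over all pairs of scales. For $a\in A$, let $a^*:=a$ if $|a|\geq1$, and otherwise let $a^*$ be a point of the unit circle nearest to $a$.

\begin{prop}\label{sum.prop}
Fix $z\in\dd^2$ with $g(z)\neq0$, and write $M(r):=M(z;r)$. Let $\omega_1(r)$ be the supremum of $|g(u_1,u_2)-g(z_1,u_2)|$ over the set that defines $M(r)$, and define $\omega_2$ symmetrically. Set
$$
\sigma_j:=\omega_j/M\leq2\qtq{and} d:=\min_{a\in A}|z_1-a^*|.
$$
In the sums below, $r_j$ runs through the powers of $2$ in $[1-|z_j|,8]$.
\begin{enumerate}
\item For fixed $r_2$ we have $\sum_{r_1}\sigma_1^{1/2}/M\lesssim 1/M(0,r_2)\leq1/|g(z)|$. The same holds with the variables interchanged.
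\item $\sum_{r_1,r_2}\min(1,d/r_1)\,(\sigma_1\sigma_2)^{1/2}/M\lesssim1/|g(z)|$.
\end{enumerate}
\end{prop}

Proof. The Schwarz lemma gives
$$
\omega_1(r_1,r_2)\leq (r_1/r_1')\,\omega_1(r_1',r_2)\qtq{for} 0<r_1\leq r_1'\leq\epsilon.
\eqno{(\ref{sum.prop}.3)}
$$
Set $M_0:=M(0,r_2)$. Then $M\geq\max(M_0,\omega_1/2)$. So a term of (\ref{sum.prop}.1) is at most $\omega_1^{1/2}M_0^{-3/2}$ if $\omega_1\leq M_0$, and it is $\lesssim1/\omega_1$ otherwise. By (\ref{sum.prop}.3), the terms with $r_1\leq\epsilon$ are dominated by two geometric series with sum $\lesssim 1/M_0$. There are only boundedly many other terms. This proves (\ref{sum.prop}.1).

For (\ref{sum.prop}.2), use (\ref{w.say}.1) to choose $m$ forms $\lambda$ with $|\lambda g(z)|\gtrsim|g(z)|$. Let $R\in[0,\epsilon]$ be maximal such that $D(z_1,R)$ contains no point of $A$ and no zero of any of these $\lambda g(\cdot,z_2)$.

{\it Terms with $r_1\leq R/4$.} Let $G=\lambda g$ for a chosen $\lambda$. Its roots $\phi_i$ are holomorphic on $D(z_1,R)$, and the $\phi_i-z_2$ have no zeros there. Neither has $\ell$. Thus (\ref{w.say}.5) and (\ref{w.say}.3) show that, for $|t-z_1|\leq R/2$ and $w\in U$ with $|w-z_2|\leq r_2$,
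\begin{align*}
|G(t,w)|&\lesssim|\ell(t)|\,\textstyle\prod_i\bigl(r_2+|\phi_i(t)-z_2|\bigr)\\
&\lesssim|\ell(z_1)|\,\textstyle\prod_i\bigl(r_2+|\phi_i(z_1)-z_2|\bigr)\ \lesssim\ M(0,r_2).
\end{align*}
The chosen forms are a basis, hence $M(R/2,r_2)\lesssim M(0,r_2)$. Now (\ref{sum.prop}.3) gives $\sigma_1\lesssim r_1/R$. Summing first over $r_2$ and using (\ref{sum.prop}.1), these terms contribute
$$
\lesssim\sum_{r_1\leq R/4}(r_1/R)^{1/2}/|g(z)|\lesssim1/|g(z)|.
$$

{\it Terms with $r_1>R/4$.} Summing first over $r_2$ again, they contribute
$$
\lesssim\sum_{r_1>R/4}\frac{\min(1,d/r_1)}{M(r_1,0)},\qtq{where} M(r_1,0)\geq|g(z)|.
$$
There are three cases. If $R=\epsilon$, the sum has boundedly many terms. If $R=|z_1-a|$ for some $a\in A$, then $d\leq2R+1-|z_1|$. Since $r_1\geq\max(R/4,1-|z_1|)$, we get $\sum d/r_1\lesssim1$. In the last case, one of the chosen $\lambda g(\cdot,z_2)$ vanishes at distance $R$ from $z_1$, so $\omega_1(R,0)\gtrsim|g(z)|$. By (\ref{sum.prop}.3), $M(r_1,0)\gtrsim(r_1/R)|g(z)|$ for $R\leq r_1\leq\epsilon$. After changing the constant, this holds for $R/4<r_1\leq8$. In each case the sum is $\lesssim1/|g(z)|$. \qed

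\begin{say}[Proof of Theorem~\ref{main.thm}; a smooth solution]\label{smooth.say}
For $\zeta\in\dd^2$ set $\delta_j:=\epsilon(1-|\zeta_j|^2)$. The closed polydisc with center $\zeta$ and radii $3\delta_j$ lies in $\dd^2$. Let ${\mathcal H}$ be the Hardy space of $\cc^m$-valued functions on $\dd^2$, and set
$$
g_\zeta(u):=\frac{g(\zeta_1+\delta_1u_1,\zeta_2+\delta_2u_2)}{N(\zeta)},
$$
where $N(\zeta)>0$ is chosen so that $g_\zeta$ is a unit vector of ${\mathcal H}$. By (\ref{w.say}.4), $N(\zeta)\approx M(\zeta;\delta)$ and the $g_\zeta$ are uniformly bounded for $|u_j|\leq3$. So they lie in a compact subset ${\mathcal K}$ of the unit sphere of ${\mathcal H}$. In the polynomial case we take ${\mathcal K}$ to be the set of all unit vectors that are polynomials of degree $\leq\deg g$. The choices below then depend only on $m$ and the degree.

A nonzero holomorphic function has no zeros on suitable, arbitrarily small tori $|u_j|=s_j$. To see this, write it as $u_1^k\bigl(\gamma_0(u_2)+O(u_1)\bigr)$ with $\gamma_0\not\equiv0$, and choose first $s_2$, then $s_1$. By compactness, ${\mathcal K}$ is covered by finitely many open balls ${\mathcal U}_l\subset{\mathcal H}$, each with a form $\lambda_l\in\Lambda$ and radii $s_{l,1},s_{l,2}\in(0,1/2)$, such that
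$$
|\lambda_l\gamma|\gtrsim1 \qtq{near the torus $|u_j|=s_{l,j}$, for all}\gamma\in{\mathcal U}_l.
$$
Let $\chi_l$ be a smooth partition of unity near ${\mathcal K}$, subordinate to these balls.

Set $W_l:=\{\zeta:g_\zeta\in{\mathcal U}_l\}$. For $\zeta\in W_l$ and $|z_j-\zeta_j|<s_{l,j}\delta_j$, define
$$
h_{l,\zeta}(z):=\frac1{(2\pi i)^2}\int_{|u_j-\zeta_j|=s_{l,j}\delta_j}\frac{\lambda_lF(u)}{\lambda_lg(u)}\,\frac{du_1\,du_2}{(u_1-z_1)(u_2-z_2)}.
$$
A small change of the two circles does not change the integral. So $h_l(\zeta):=h_{l,\zeta}(\zeta)$ is holomorphic on $W_l$. We claim that
$$
|F(z)-h_{l,\zeta}(z)g(z)|\lesssim1\qtq{for}|z_j-\zeta_j|\leq s_{l,j}\delta_j/2.
\eqno{(\ref{smooth.say}.1)}
$$
Write $Q:=\lambda_lF/\lambda_lg$ and $N:=N(\zeta)$. On the torus of integration we have $|g|\lesssim N\lesssim|\lambda_lg|$. Also
$$
g(u)-g(z)=(u_1-z_1)b_1(u)+(u_2-z_2)b_2(u),
$$
where the $b_j$ are the usual difference quotients. They are holomorphic and $|b_j|\lesssim N/\delta_j$. By Cauchy's formula, $F(z)-h_{l,\zeta}(z)g(z)$ equals
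$$
\frac1{(2\pi i)^2}\int\Bigl(\frac{F(u)-Q(u)g(u)}{(u_1-z_1)(u_2-z_2)}+\frac{Q(u)b_1(u)}{u_2-z_2}+\frac{Q(u)b_2(u)}{u_1-z_1}\Bigr)du_1\,du_2.
$$
On a slice $L$, replacing $F$ by $F-h_Lg$ replaces $Q$ by $Q-h_L$, and $|Q-h_L|\lesssim1/N$ at the points of the torus. This replacement does not change $F-Qg$, so $|F-Qg|\lesssim1$ on the torus. For fixed $u_2$ it does not change $\oint Qb_1\,du_1$ either, because $h_Lb_1$ is holomorphic. So that integral is $\lesssim1$, and the same goes for $\oint Qb_2\,du_2$. The exceptional slices do not matter, by continuity. This proves (\ref{smooth.say}.1).

Let $\zeta\in W_l\cap W_k$. By compactness of ${\mathcal K}$, we have $|g|\gtrsim N(\zeta)$ on some torus centered at $\zeta$ that lies in both regions (\ref{smooth.say}.1). The maximum principle for $h_{l,\zeta}-h_{k,\zeta}$ then gives
$$
|h_l(\zeta)-h_k(\zeta)|\lesssim1/N(\zeta).
\eqno{(\ref{smooth.say}.2)}
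$$
Now set $\Psi_l(\zeta):=\chi_l(g_\zeta)$ and $H:=\sum_l\Psi_lh_l$. This is a smooth function on $\dd^2$, and
$$
|F-Hg|\lesssim1.
\eqno{(\ref{smooth.say}.3)}
$$

It remains to estimate $\eta_j:=\db_jH$ and $\eta_{12}:=\db_1\db_2H$, where $\db_j=\partial/\partial\bar\zeta_j$. Set
$$
e_j(\zeta):=\frac{\delta_j}{N(\zeta)}\,\sup_{|u_i-\zeta_i|\leq2\delta_i}\Bigl|\frac{\partial g}{\partial u_j}\Bigr|\lesssim1.
$$
Consider the ${\mathcal H}$-valued map $\zeta\mapsto N(\zeta)g_\zeta$. Its first derivatives in the real directions of $\zeta_j$ have norm $\lesssim Ne_j/\delta_j$. By Cauchy's estimate, its mixed second derivatives have norm $\lesssim N\min(e_1,e_2)/\delta_1\delta_2$. The chain rule gives
$$
|\db_j\Psi_l|\lesssim e_j/\delta_j\qtq{and}|\db_1\db_2\Psi_l|\lesssim(e_1e_2)^{1/2}/\delta_1\delta_2.
$$
Near a point of $W_k$ we have $H=h_k+\sum_l\Psi_l(h_l-h_k)$, and the $h_l$ are holomorphic. Thus (\ref{smooth.say}.2) yields
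$$
|\eta_j|\lesssim\frac{e_j}{\delta_jN}\qtq{and}|\eta_{12}|\lesssim\frac{(e_1e_2)^{1/2}}{\delta_1\delta_2N}.
\eqno{(\ref{smooth.say}.4)}
$$
\end{say}

\begin{say}[Proof of Theorem~\ref{main.thm}; the correction]\label{dbar.say}
The polynomial $q(t):=\prod_{a\in A}(t-a^*)$ has no zeros in $\dd$. For a function $\varphi$ on $\dd$, set
$$
K\varphi(z):=\frac1\pi\int_\dd\Bigl(\frac{1-|\zeta|^2}{1-\bar\zeta z}\Bigr)^{3n+1}\frac{q(z)}{q(\zeta)}\,\frac{\varphi(\zeta)}{z-\zeta}\,dA(\zeta).
$$
The kernel differs from the Cauchy kernel by a holomorphic function of $z$, so $\db K\varphi=\varphi$. Let $K_j$ denote this operator in the $j$th variable, and set
$$
v:=K_1\eta_1+K_2\eta_2-K_1K_2\eta_{12}.
$$
By (\ref{w.say}.4), $N\gtrsim(\delta_1\delta_2)^n\sup_{\dd^2}|g|$. So the $\eta$'s grow at most like $(\delta_1\delta_2)^{-n-1}$, while $1/q(\zeta_j)$ grows at most like $\delta_j^{-n}$. Hence the integrals converge, $v$ is continuous, and $\db_jv=\eta_j$ in the sense of distributions. Therefore $h:=H-v$ is holomorphic. In view of (\ref{smooth.say}.3), we only need to show that
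$$
|v(z)|\lesssim1/|g(z)|\qtq{whenever}g(z)\neq0.
\eqno{(\ref{dbar.say}.1)}
$$

Fix such a $z$ and use the notation of Proposition~\ref{sum.prop}. Given $\zeta$, let $r_j$ be the power of $2$ with
$$
2|1-\bar\zeta_jz_j|\leq r_j<4|1-\bar\zeta_jz_j|.
$$
The polydisc with center $\zeta$ and radii $3\delta_j$ lies in the one with center $z$ and radii $r_j$. So $e_jN\lesssim\omega_j(r)$ by Cauchy's estimate. By (\ref{w.say}.4), we have $M(r)\leq M(\zeta;2r)\lesssim\Theta^nN$, where $\Theta:=r_1r_2/\delta_1\delta_2$. Together these give
$$
e_j/N\lesssim\Theta^{2n}\,\sigma_j(r)/M(r).
\eqno{(\ref{dbar.say}.2)}
$$
Each factor of $q$ satisfies $|z_j-a^*|/|\zeta_j-a^*|\lesssim r_j/\delta_j$. For $j=1$ and the $a^*$ nearest to $z_1$, this ratio is also $\lesssim d/\delta_1=(r_1/\delta_1)(d/r_1)$. Hence the kernel of $K_j$ is
$$
\lesssim\frac{(\delta_j/r_j)^{2n+1}}{|z_j-\zeta_j|},\qtq{with an extra factor $\min(1,d/r_1)$ if $j=1$.}
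$$
The integral of $1/(r_j|z_j-\zeta_j|)$ over $|\zeta_j-z_j|\leq r_j$ is $2\pi$. We group the points $\zeta$ according to $(r_1,r_2)$ and use (\ref{smooth.say}.4) and (\ref{dbar.say}.2). This gives
$$
|K_1K_2\eta_{12}(z)|\lesssim\sum_{r_1,r_2}\min(1,d/r_1)\frac{(\sigma_1\sigma_2)^{1/2}}{M}\lesssim\frac1{|g(z)|}
$$
by (\ref{sum.prop}.2). In $K_1\eta_1$ we have $\zeta_2=z_2$, so $r_2$ is fixed and $r_2\approx\delta_2$. Thus $|K_1\eta_1(z)|\lesssim\sum_{r_1}\sigma_1/M\lesssim1/|g(z)|$ by (\ref{sum.prop}.1), and $K_2\eta_2$ is handled the same way. This proves (\ref{dbar.say}.1).

Every step is linear in $F$. If $F$ is a holomorphic multiple of $g$, then $F=h_lg$ for every $l$, so $v=0$ and $F-hg=0$. Thus $F-hg$ depends only on the class of $F$. \qed
\end{say}

\begin{say}[Proof of Theorem~\ref{trace.thm}]\label{trace.pf}
Pick's theorem shows that $\slnorm{f}\leq\sup|E|$ for every extension $E$.

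For the converse, let $g$ be a reduced equation of $X$ near $\bar\dd^2$, a polynomial if $X$ is algebraic. By Cartan's theorem, $f$ has a holomorphic extension $F$ to $\dd^2$. On all but finitely many slices $L$, the zeros of $g|_L$ are simple. On such a slice, a solution of the Pick problem differs from $F|_L$ by a holomorphic multiple of $g|_L$. So Theorem~\ref{main.thm} applies with $m=1$, after scaling $F$, and we take $E:=F-hg$. \qed
\end{say}

\begin{say}[Proof of Theorem~\ref{crit.thm}]\label{crit.pf}
(\ref{crit.thm}.2) $\Rightarrow$ (\ref{crit.thm}.1). Let $f$ be bounded and let $F$ be any holomorphic extension. We show that $\slnorm{f}<\infty$. Choose $s<1$ with $Z\subset\{|z_1|,|z_2|\leq s\}$. A slice $L\not\subset V$, say $L=\{a\}\times\dd$, contains a bounded number of points $t_i$ of $V$.

If $|a|>s$, set $E_0:=0$ and call all $t_i$ outer. If $|a|\leq s$, choose a radius $s'\in(s,(1+s)/2)$ whose distance from the $|t_i|$ is bounded below, independently of $L$. Call $t_i$ inner or outer according as $|t_i|<s'$ or $|t_i|>s'$. Let $P$ be the monic polynomial whose roots are the inner points. The polynomial
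$$
E_0(t):=\frac1{2\pi i}\oint_{|u|=s'}\frac{F(a,u)}{P(u)}\,\frac{P(u)-P(t)}{u-t}\,du
$$
agrees with $f$ at the inner points, and it is bounded on $\dd$ independently of $L$.

The $\rho$-distance from an outer point to any other $t_i$ is uniformly bounded below. So we can correct the value at an outer point by adding a bounded multiple of the Blaschke product that vanishes at all the other $t_i$. Thus $\slnorm{f}<\infty$, and Theorem~\ref{trace.thm} applies.

\medskip
(\ref{crit.thm}.3) $\Rightarrow$ (\ref{crit.thm}.2). If (\ref{crit.thm}.2) fails, there are pairs $p_\nu\neq p_\nu'$ on common slices not contained in $V$, such that $\rho(p_\nu,p'_\nu)\to0$ and both sequences tend to some $p\in\partial\dd^2$. By symmetry we may assume that $p_\nu$ and $p_\nu'$ have the same first coordinate.

The case $|p_1|=1>|p_2|$ is excluded by (\ref{crit.thm}.3.a). If $|p_1|<1=|p_2|$, the points lie on a graph $z_1=\phi(z_2)$, where $\phi$ is holomorphic at $p_2$ and not constant. Then $\phi-p_1$ is a power of a local coordinate. So $\phi(z_2)=\phi(z_2')$ and $z_2\neq z_2'$ imply that $|z_2-z_2'|$ is at least a fixed multiple of $|z_2-p_2|\geq1-|z_2|$. This contradicts $\rho\to0$.

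If $p$ is on the torus, we may assume that the points are $(x,\phi_i(x))$ and $(x,\phi_j(x))$ for fixed $i\neq j$. Let $\mu$ be the order of $\phi_i-\phi_j$. By (\ref{crit.thm}.3.b), $\im\psi_{ij}\leq0$ for small $x\in\hh$. So $\im\phi_i\leq C|x|^\mu\leq C'|\phi_i-\phi_j|$. This contradicts $\rho\to0$, since
$$
\rho(\phi_i,\phi_j)\geq\frac{|\phi_i-\phi_j|}{|\phi_i-\phi_j|+2\im\phi_i}.
$$

\medskip
(\ref{crit.thm}.1) $\Rightarrow$ (\ref{crit.thm}.3). Assume that (\ref{crit.thm}.3) fails at $p$, with the variables ordered as stated there. Let $g$ be a reduced equation of $X$, and let $\Omega$ be the intersection of $\dd$ with a small disc $D$ centered at $p_1$. We first find two distinct roots $z_2=\phi(z_1)$ and $z_2=\tilde\phi(z_1)$ of $g$ over $\Omega$, both tending to $p_2$, and points $t_\nu\to p_1$ in $\Omega$ such that
$$
\phi(t_\nu),\ \tilde\phi(t_\nu)\in\dd\qtq{and}\rho\bigl(\phi(t_\nu),\tilde\phi(t_\nu)\bigr)\to0.
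\eqno{(\ref{crit.pf}.1)}
$$
If (\ref{crit.thm}.3.a) fails, there are at least two such roots, and any sequence $t_\nu$ works.

Suppose that (\ref{crit.thm}.3.b) fails for $\psi:=\psi_{ij}$. This is a finite sum of terms with orders in $(0,\mu)$. We claim that, for some $\theta\in[0,\pi]$, the function $\im\psi(re^{i\theta})$ is positive for all small $r$. If not, it is $\leq0$ for each $\theta$ and small $r$. So the leading term $bx^\alpha$ of $\psi$ satisfies $\im(be^{i\alpha\theta})\leq0$ on $[0,\pi]$, with equality possible only at the endpoints. Away from such an endpoint, $\im\psi<0$ for small $r$, uniformly in $\theta$. Near such an endpoint, $\im\psi$ decreases as $\theta$ moves inwards, for all small $r$. Thus $\im\psi\leq0$ for small $x\in\hh$, contrary to our assumption.

On the ray just found, $\im\psi/|x|^\mu\to\infty$. The same holds along some sequence $x_\nu\to0$ in $\hh$. Since $\phi_i-\psi$ and $\phi_j-\psi$ are $O(|x|^\mu)$, this gives (\ref{crit.pf}.1).

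Shrink $D$ so that, over $\bar D\setminus\{p_1\}$, the zeros of $g(t,\cdot)$ near $\bar\dd$ are simple and $\phi$ stays close to $p_2$. Let $S$ be the graph of $\phi$ over $\Omega$. Let $\chi$ be a smooth real function with support in $D$ that equals $1$ near $p_1$. For $z\in V$ set
$$
f(z):=\chi(z_1)\,{\mathbf 1}_S(z)-\frac1\pi\int_\Omega\frac{\db\chi(t)\,k(t,z_2)}{z_1-t}\,dA(t),
$$
where
$$
k(t,w):=\frac{g(t,w)}{(w-\phi(t))\,\frac{\partial g}{\partial z_2}(t,\phi(t))}.
$$
The function $k$ is holomorphic in $w$, and it is bounded for $t$ in the support of $\db\chi$. At points $z\in V$ over $\Omega$ we have $k(z_1,z_2)={\mathbf 1}_S(z)$. Over the support of $\db\chi$, the curve $V$ is locally a graph over the $z_1$-axis, and $\db f=0$ there. Elsewhere $f$ is locally the restriction of a holomorphic function of two variables. So $f$ is a bounded holomorphic function on $V$.

The integral is continuous near $p$. Hence $f(t_\nu,\phi(t_\nu))-f(t_\nu,\tilde\phi(t_\nu))\to1$. By (\ref{crit.pf}.1) and the Schwarz--Pick lemma, $f$ has no bounded extension. \qed
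\end{say}

\begin{say}[Proof of Theorem~\ref{div.thm}]\label{div.pf}
Since $|f|\leq|g_1|+|g_2|$, the greatest common divisor of $g_1$ and $g_2$ divides $f$. After canceling it, we may assume that $g_1,g_2$ have only finitely many common zeros in $\dd^2$, and that the hypothesis holds on all but finitely many slices.

We check that $f\in(g_1,g_2)$ at a common zero $p$. We may assume that $g_1(p_1,\cdot)\not\equiv0$. Choose a small circle around $p_2$ on which $g_1(z_1,\cdot)$ has no zeros for $z_1$ near $p_1$. For $z_1\neq p_1$, let $R(z_1,\cdot)$ be the remainder of $f/g_2$ under Weierstrass division by $g_1(z_1,\cdot)$; it is determined by the germs of $f/g_2$ at the zeros of $g_1(z_1,\cdot)$ inside the circle. It is holomorphic in $z_1\neq p_1$. It is also the remainder of the slice solution $u_2$, so it is bounded and extends across $z_1=p_1$. Then $(f-g_2R)/g_1$ is holomorphic outside a finite set, hence holomorphic at $p$.

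By Cartan's Theorem B there is a holomorphic $F=(F_1,F_2)$ on $\dd^2$ with $g_1F_1+g_2F_2=f$. On a slice without common zeros of $g_1,g_2$, any two solutions differ by a holomorphic multiple of $(g_2,-g_1)$. Now apply Theorem~\ref{main.thm} to $F$ and $(g_2,-g_1)$. \qed
\end{say}

In dimension 4 the analogs of Theorems~\ref{trace.thm} and~\ref{crit.thm} fail, even for a smooth quadric. The obstruction is global, and comes from frequencies that lie along a hyperbola.

\begin{thm}\label{4d.thm}
The hypersurface
$$
V:=\bigl\{z\in\hh^4:(z_1-z_2)(z_3-z_4)=1\bigr\}
$$
meets every line parallel to a coordinate axis in at most one point. There is a holomorphic function $f$ on $\hh^4$ that is bounded on every neighborhood of $V$ of finite Kobayashi radius, such that $f|_V$ has no bounded holomorphic extension to $\hh^4$.
\end{thm}

Proof. The first claim is clear. For $\alpha>0$ set
$$
B_\alpha(z_1,z_2):=\int_0^1e^{i\alpha(\tau z_1+(1-\tau)z_2)}\,d\tau.
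$$
Each of $1$, $2/(\alpha|z_1-z_2|)$ and $1/(\alpha\im z_j)$ is a bound for $|B_\alpha|$. Thus $|B_\alpha|\leq\min(1,6/(\alpha Y))$, where $Y:=|z_1-z_2|+\im z_1+\im z_2$. Define $Y'$ in the same way from $z_3,z_4$, and set
$$
f(z):=\sum_{k\geq1}2^{-k}\sum_{j\in{\mathbb Z}}B_{2^j}(z_1,z_2)\,B_{2^{-j-4k}}(z_3,z_4).
$$
The inner sum converges absolutely, and it is $O\bigl(k+\log^+(1/YY')\bigr)$. So $f$ is holomorphic on $\hh^4$. On $V$ we have $YY'\geq1$, and within a bounded Kobayashi distance $Y$ and $Y'$ change by bounded factors. This gives the boundedness of $f$.

Assume that $E$ is holomorphic on $\hh^4$, that $|E|\leq C_0$, and that $E=f$ on $V$. The real translations by $(s,s,t,t)$ preserve $V$, $Y$ and $Y'$. For $(\alpha,\beta)=(2^j,2^{-j-4k})$ set
$$
E_{j,k}(z):=\lim_{T\to\infty}\frac1{4T^2}\int_{[-T,T]^2}E\bigl(z+(s,s,t,t)\bigr)e^{-i\alpha s-i\beta t}\,ds\,dt.
$$
By Montel's theorem, all these limits exist along a suitable sequence of $T$. They are holomorphic, and the translation by $(s,s,t,t)$ multiplies $E_{j,k}$ by $e^{i\alpha s+i\beta t}$. The pairs $(\alpha,\beta)$ are distinct, so $E_{j,k}=2^{-k}B_\alpha B_\beta$ on $V$, and Bessel's inequality gives
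$$
\textstyle\sum_{j,k}|E_{j,k}(z)|^2\leq C_0^2\qtq{for every}z\in\hh^4.
\eqno{(\ref{4d.thm}.1)}
$$

Consider the points
$$
a:=\Bigl(\frac i\alpha,\frac i\alpha,\frac i\beta,\frac i\beta\Bigr)\qtq{and}b:=a+\bigl(\sqrt{\beta/\alpha},\,0,\,\sqrt{\alpha/\beta},\,0\bigr).
$$
Then $b\in V$, and the Kobayashi distance from $a$ to $b$ is $O(\sqrt{\alpha\beta})=O(4^{-k})$. Therefore
$$
E_{j,k}(a)=E_{j,k}(b)+O(C_04^{-k})=2^{-k}e^{-2}+O\bigl((1+C_0)4^{-k}\bigr),
$$
with absolute implied constants. Fix $k$ so large that $|E_{j,k}(a)|\geq2^{-k-1}e^{-2}$ for every $j$. The function $E_{j,k}(s,s,t,t)$ on $\hh^2$ is a constant multiple of $e^{i\alpha s+i\beta t}$. Hence
$$
|E_{j,k}(i\theta,i\theta,i\theta,i\theta)|\geq2^{-k-1}e^{-(\alpha+\beta)\theta}\qtq{for all $j$ and all}\theta>0.
$$
As $\theta\to0$, this contradicts (\ref{4d.thm}.1). \qed

\medskip
Taking products with discs gives counterexamples in every dimension $\geq4$. We do not know whether Theorem~\ref{trace.thm} holds for hypersurfaces in $\dd^3$, and our proof does not cover curves in polydiscs of dimension $\geq3$.

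\end{document}
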